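\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{finalremark}[theorem]{Final Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
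\newcommand{\arr}{\longrightarrow}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{On strictly wild embeddings of a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J60; Secondary 13C14, 16G60}
\keywords{Representation type, arithmetically Cohen-Macaulay sheaves, strictly wild, Veronese embedding, adjoint line bundle}

\begin{abstract}
Let $X\subset\PP^n$ be a variety of dimension $d\ge2$. If $X$ is smooth and the characteristic is zero, we show that $\omega_X(d+3)\otimes\cN$ embeds $X$ as a variety of strictly wild representation type for every nef line bundle $\cN$, the Veronese surface being the only exception. Here $X$ need not be arithmetically Cohen-Macaulay, and $d+3$ is optimal in every dimension. If $X$ is arithmetically Cohen-Macaulay, possibly singular, and $d\ge3$, we show that the $2$-uple embedding is already strictly wild, outside one explicit case which is left open.
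\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sheaves without intermediate cohomology on a projective variety, called arithmetically Cohen-Macaulay (ACM) sheaves, can rarely be classified. The ACM varieties with finitely many indecomposable ones, up to twist, were listed by Eisenbud and Herzog \cite{EH}. Drozd and Greuel \cite{DG} divided projective curves into those of finite, tame and wild type. In higher dimension, Mir\'o-Roig \cite{MR} proved that a smooth ACM variety $X\subset\PP^n$ of dimension $d\ge2$ is wild with respect to $\cO_X(s)$ for every $s\ge3$. She did so by constructing arbitrarily large families of \emph{simple} ACM bundles.

Faenzi and Pons-Llopis \cite{FP} later proved that a reduced ACM scheme of positive dimension is wild in its given embedding, unless it belongs to a short list. Their theorem leaves two matters open. First, in general their construction is fully faithful only modulo the morphisms that factor through free modules. It yields indecomposable sheaves, but it does not yield simple ones, nor \emph{strict} wildness (Definition \ref{defwild}), which they establish for special classes such as curves of genus at least two and del Pezzo surfaces. Second, it requires $X$ to be ACM, and they ask what happens otherwise. Answers are known for particular classes, such as many surfaces of nonnegative Kodaira dimension \cite{BHP} and abelian varieties \cite{MB}. Some positivity of the polarization is needed, because Anghel \cite{An2} has found smooth polarized surfaces with no ACM bundle at all. We are thus led to the following problem.

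\begin{problem}\label{problem}
(a) Is an ACM variety of dimension $d\ge3$ strictly wild with respect to $\cO_X(2)$?

(b) Find an explicit condition on a polarization that makes an arbitrary smooth variety strictly wild.
\end{problem}

In (a) we assume $d\ge3$ because the Veronese surface has finite type. We answer (b) in characteristic zero (Theorem \ref{mainsmooth}):

\begin{quote}\itshape
Let $X\subset\PP^n$ be any smooth variety of dimension $d\ge2$. Then $X$ is strictly wild with respect to $\cL=\omega_X(d+3)\otimes\cN$ for every nef $\cN$, unless $(X,\cL)\cong(\PP^2,\cO_{\PP^2}(2))$. It is also strictly wild with respect to $\cO_X(s)$ for all $s\ge\max\{3,\reg X\}$.
\end{quote}

The number $d+3$ cannot be lowered for any $d$. We also answer (a) affirmatively, in any characteristic and for arbitrary singularities, except in one case (Theorem \ref{mainACM}):

\begin{quote}\itshape
An ACM variety $X\subset\PP^n$ of dimension $d\ge3$ is strictly wild with respect to $\cO_X(s)$ for every $s\ge2$, except possibly when $s=2$ and all of the following hold:
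\begin{itemize}
\item for some even $t$ we have $\Hl^0(\omega_X(t))\ne0$ and $\Hom(\omega_X(t),\cO_X(1))$ has dimension $1$ or $2$;
\item the ideal of $X$ has a minimal generator of odd degree;
\item $X$ carries no Ulrich sheaf.
\end{itemize}
\end{quote}

The bundles of \cite{MR} are kernels of matrices of linear forms. We use an explicit family of such matrices for $s\ge3$ and for Problem \ref{problem}(b). These bundles have $\Hl^1\neq0$ in two consecutive twists, so they cannot serve for $s=2$. The idea for $s=2$ is to start from $\cM=\Omega_{\PP^n}(1)|_X$, whose intermediate cohomology lies in a single twist, and to combine it with $\cO_X$, with $\omega_X$ and with $\cM^\vee\otimes\omega_X$.

Section 2 contains the definitions and three elementary lemmas. Section 3 treats ACM varieties, and Section 4 treats arbitrary smooth varieties.

\vskip 2mm
\noindent Notation. The ground field $K$ is algebraically closed, and its characteristic is arbitrary until Section 4. We put $R=K[x_0,\dots,x_n]$, $\mathfrak m=(x_0,\dots,x_n)$ and $V=R_1$. A variety $X\subset\PP^n$ is an integral closed subscheme of dimension $d\ge2$. Replacing $\PP^n$ by the span of $X$, we assume that $V\subset\Hl^0(\cO_X(1))$. We write $I_X$ for the ideal of $X$, $R_X=R/I_X$, and $\omega_X$ for the dualizing sheaf. The variety is ACM if $R_X$ is Cohen-Macaulay. The vector bundle $\cM$ on $X$ is defined by
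\begin{equation}\label{euler}
0\arr\cM\arr V\otimes\cO_X\arr\cO_X(1)\arr0 .
\end{equation}
We embed $\bigwedge^2V$ in $V\otimes V$ by $u\wedge v\mapsto u\otimes v-v\otimes u$. A sheaf is simple if its endomorphism algebra is $K$.

\section{Preliminaries}

Let $\Sigma=K\langle\xi,\eta\rangle$ be the free algebra on two generators. All $\Sigma$-modules are finite dimensional, so a $\Sigma$-module is a vector space $Z$ with two endomorphisms $\xi,\eta$. Objects attached to a second module $Z'$ carry a prime.

\begin{definition}\label{defwild}
Let $\cL$ be an ample line bundle on $X$.

(i) A coherent sheaf $\cE$ is \emph{$\cL$-ACM} if its stalks are maximal Cohen-Macaulay and $\Hl^i(\cE\otimes\cL^t)=0$ for $0<i<d$ and all $t\in\ZZ$. We write \emph{$s$-ACM} for $\cO_X(s)$-ACM.

(ii) The pair $(X,\cL)$ is \emph{strictly wild} if there is a $K$-linear, exact and fully faithful functor $\Phi$ from $\Sigma$-modules to coherent sheaves on $X$ all of whose values are $\cL$-ACM.
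\end{definition}

The finite dimensional modules over any finitely generated $K$-algebra embed exactly and fully faithfully into $\Sigma$-modules (cf.\ \cite[Chapter XIX]{SS}), so $\Sigma$ may be replaced by any such algebra. Our functors are given by formulas which are polynomial in the matrices $\xi,\eta$, and they take algebraic families of modules to flat families of sheaves. The simple $\Sigma$-modules of dimension $r$ depend on $r^2+1$ parameters. Hence we obtain arbitrarily large families of non-isomorphic simple $\cL$-ACM sheaves, which are vector bundles when $X$ is smooth. In particular we obtain wildness in the sense of \cite{MR}.

\begin{lemma}\label{kernel}
Let $\varphi:\cF\to\cG$ and $\varphi':\cF'\to\cG'$ be surjections of coherent sheaves onto vector bundles, with kernels $\cE$ and $\cE'$.
\begin{itemize}
\item[(1)] If $\cF$ and $\cG$ are $\cL$-ACM and $\Hl^0(\varphi\otimes\cL^t)$ is onto for all $t$, then $\cE$ is $\cL$-ACM.
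\item[(2)] If $\Hl^0(\cG^\vee\otimes\cF')=\Hl^1(\cG^\vee\otimes\cF')=0$, then the morphisms $\cE\to\cE'$ correspond bijectively to the pairs $\alpha:\cF\to\cF'$, $\beta:\cG\to\cG'$ with $\beta\varphi=\varphi'\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Locally $\cE$ is a direct summand of $\cF$, and the vanishing follows from the long exact cohomology sequence.

(2) By hypothesis, restriction $\Hom(\cF,\cF')\to\Hom(\cE,\cF')$ is bijective. A map $\alpha$ sends $\cE$ into $\cE'$ if and only if $\varphi'\alpha$ factors through $\varphi$.
\end{proof}

Whenever we apply this lemma, $\cF$ and $\cG$ will be exact functors of a $\Sigma$-module $Z$ and $\varphi$ will be natural in $Z$. Then $Z\mapsto\ker\varphi$ is exact by the snake lemma. The next criterion is well known (cf.\ \cite[\S3]{FP}).

\begin{lemma}\label{extension}
Let $\cA,\cB$ be simple $\cL$-ACM sheaves with $\Hom(\cA,\cB)=\Hom(\cB,\cA)=0$ and $\dim\Ext^1(\cB,\cA)\ge3$. Then $(X,\cL)$ is strictly wild.
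\end{lemma}

\begin{proof}
Choose linearly independent $e_0,e_1,e_2\in\Ext^1(\cB,\cA)$. Let $\Phi(Z)$ be the extension of $\cB\otimes Z$ by $\cA\otimes Z$ with class $e=e_0\otimes1+e_1\otimes\xi+e_2\otimes\eta$. It is $\cL$-ACM. Since $\Hom(\cA,\cB)=0$, a morphism $\Phi(Z)\to\Phi(Z')$ induces maps on the two ends, given by linear maps $\alpha,\beta:Z\to Z'$. Since $\Hom(\cB,\cA)=0$, it is determined by them. A pair $(\alpha,\beta)$ occurs if and only if $\alpha e=e'\beta$, that is, if and only if $\alpha=\beta$ and this map is $\Sigma$-linear. So $\Phi$ is a fully faithful functor, and it is exact because both ends are exact in $Z$.
\end{proof}

\begin{lemma}\label{double}
For a $\Sigma$-module $Z$, consider the endomorphisms
\[
a=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad b=\begin{pmatrix}\xi&1\\1&\eta\end{pmatrix}
\]
of $Z\oplus Z$. Then $ab-ba$ is invertible. The linear maps $\beta:Z\oplus Z\to Z'\oplus Z'$ with $\beta a=a'\beta$ and $\beta b=b'\beta$ are exactly the maps $h\oplus h$ with $h\in\Hom_\Sigma(Z,Z')$.
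\end{lemma}

\begin{proof}
We have $ab-ba=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The first equation says that $\beta=h_1\oplus h_2$. The second then says that $h_1=h_2$ and that this map commutes with $\xi$ and $\eta$.
\end{proof}

\section{The representation type of an ACM variety}

We begin with an explicit form of the construction in \cite{MR}. It will also be used in Section 4.

\begin{proposition}\label{steiner}
Let $X\subset\PP^n$ be a locally Cohen-Macaulay variety and $\cL$ an ample line bundle. Assume that for all $t\in\ZZ$:
\begin{itemize}
\item[(i)] $\Hl^i(\cL^t(-1))=\Hl^i(\cL^t(-2))=0$ for $0<i<d$;
\item[(ii)] the multiplication $R_2\otimes\Hl^0(\cL^t(-3))\to\Hl^0(\cL^t(-1))$ is onto.
\end{itemize}
Then $(X,\cL)$ is strictly wild. This applies to $\cL=\cO_X(s)$ if $X$ is ACM and $s\ge3$.
\end{proposition}

\begin{proof}
Let $B=Z\oplus Z$, let $a,b$ be as in Lemma \ref{double}, and put
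\[
\varphi=(x_1-x_0a,\ x_2-x_0b,\ x_3,\dots,x_n):\ \cO_X(-2)\otimes B^n\arr\cO_X(-1)\otimes B .
\]
Consider the cokernel of the same matrix as a map $R(-1)\otimes B^n\to R\otimes B$. It is generated by $B$ over $K[x_0]$, and in it $x_0^2\,abz=x_1x_2z=x_0^2\,baz$ for $z\in B$. Since $ab-ba$ is invertible, the cokernel vanishes in degrees $\ge2$. Thus $\varphi$ is surjective, and so is $V\otimes B^n\to R_2\otimes B$.

By (ii), the resulting map $V\otimes\Hl^0(\cL^t(-3))\otimes B^n\to\Hl^0(\cL^t(-1))\otimes B$ is onto. It factors through $\Hl^0(\varphi\otimes\cL^t)$. Hence $\Phi(Z)=\ker\varphi$ is $\cL$-ACM, by (i) and Lemma \ref{kernel}(1).

Condition (i) includes $\Hl^1(\cO_X(-1))=0$, so Lemma \ref{kernel}(2) applies. In the equation $\beta\varphi=\varphi'\alpha$, the coefficients of $x_1,\dots,x_n$ give $\alpha=\beta^{\oplus n}$. The coefficient of $x_0$ then gives $\beta a=a'\beta$ and $\beta b=b'\beta$. By Lemma \ref{double}, $\Phi$ is fully faithful.

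If $X$ is ACM and $\cL=\cO_X(s)$ with $s\ge3$, then (i) is clear. In (ii) the target is zero for $t\le0$, and $R_{st-1}=R_2R_{st-3}$ for $t\ge1$.
\end{proof}

From here up to and including Proposition \ref{small}, $X$ is ACM of dimension $d\ge3$. In particular $n\ge3$. Recall that $\omega_X$ is then a $1$-ACM torsion-free sheaf of rank one, with $\mathcal{E}nd(\omega_X)=\cO_X$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] The bundle $\cM$ is simple and $2$-ACM.
\item[(2)] For $t$ even, $\cM^\vee\otimes\omega_X(t)$ is simple and $2$-ACM.
\item[(3)] Let $\cG$ be a twist of $\cO_X$ or of $\omega_X$. Then $\Hl^1(\cM^\vee\otimes\cG)=0$. If $\Hl^0(\cG)=0$, then also $\Hl^0(\cM^\vee\otimes\cG)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{euler}, the only nonzero intermediate cohomology group of a twist of $\cM$ is $\Hl^1(\cM(-1))=K$. Lemma \ref{kernel}(2) applied to \eqref{euler} shows that $\cM$ is simple. This proves (1), and (2) follows from Serre duality and $\mathcal{E}nd(\omega_X)=\cO_X$. For (3) use
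\begin{equation}\label{dualeuler}
0\arr\cG(-1)\arr V^*\otimes\cG\arr\cM^\vee\otimes\cG\arr0 ,
\end{equation}
noting that $\Hl^1$ and $\Hl^2$ of every twist of $\cG$ vanish because $d\ge3$.
\end{proof}

We regard $\bigwedge^2V$ as a subspace of $\Hl^0(\cM(1))=\ker(V\otimes V\to(R_X)_2)$. The first two constructions use matrices with entries in this space. For $X=\PP^3$, compare \cite{Fa}.

\begin{proposition}\label{evenequations}
If $I_X$ is generated by forms of even degree, then $(X,\cO_X(2))$ is strictly wild. In particular $(\PP^d,\cO_{\PP^d}(2))$ is strictly wild for $d\ge3$.
\end{proposition}

\begin{proof}
Let $\kappa:\bigwedge^2V\otimes\cO_X(-1)\to\cM$ be the Koszul map. The cokernel of $\Hl^0(\kappa(t))$ is $\Tor_1^R(K,R_X)_{t+1}=(I_X/\mathfrak mI_X)_{t+1}$, which is zero for $t$ even.

Define $\theta:\bigwedge^2V\otimes Z\to Z$ as follows. The elements $x_0\wedge x_1$ and $x_2\wedge x_3$ act as the identity, $x_0\wedge x_2$ acts as $\xi$, $x_0\wedge x_3$ acts as $\eta$, and the other $x_i\wedge x_j$ with $i<j$ act as zero. Put $A=\ker\theta$ and let
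\[
\varphi:A\otimes\cO_X(-1)\arr\cM\otimes Z
\]
be the restriction of $\kappa\otimes1$.

Let $\Delta:\bigwedge^3V\to V\otimes\bigwedge^2V$ be the Koszul differential. The composite $(1\otimes\theta)(\Delta\otimes1):\bigwedge^3V\otimes Z\to V\otimes Z$ is onto, since it sends
\begin{align*}
x_j\wedge x_2\wedge x_3\otimes z&\longmapsto x_j\otimes z\qquad(j=1\text{ or }j\ge4),\\
x_0\wedge x_1\wedge x_2\otimes z&\longmapsto x_2\otimes z-x_1\otimes\xi z,\\
x_0\wedge x_1\wedge x_3\otimes z&\longmapsto x_3\otimes z-x_1\otimes\eta z,\\
x_0\wedge x_2\wedge x_3\otimes z&\longmapsto x_0\otimes z-x_2\otimes\eta z+x_3\otimes\xi z.
\end{align*}
Therefore $V\otimes\bigwedge^2V\otimes Z=V\otimes A+\Delta(\bigwedge^3V)\otimes Z$. The last term is killed by $\Hl^0(\kappa(2))\otimes1$. So $\Hl^0(\varphi(t))$ and $\Hl^0(\kappa(t))\otimes1$ have the same image for $t=2$, and hence for all $t\ge2$. For $t\le0$ both images are zero. It follows that $\Hl^0(\varphi(t))$ is onto for all even $t$. Thus $\varphi$ is surjective and $\Phi(Z)=\ker\varphi$ is $2$-ACM.

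By Lemma \ref{basic}(3) with $\cG=\cO_X(-1)$, we may apply Lemma \ref{kernel}(2). As $\cM$ is simple and $\Hl^0(\kappa(1))$ is injective, a morphism $\Phi(Z)\to\Phi(Z')$ is the same as a linear map $\beta:Z\to Z'$ with $(1\otimes\beta)A\subset A'$. This inclusion means that $\theta'(1\otimes\beta)=\gamma\theta$ for some linear $\gamma:Z\to Z'$. Evaluating at $x_0\wedge x_1$ gives $\gamma=\beta$. Evaluating at $x_0\wedge x_2$ and $x_0\wedge x_3$ then shows that $\beta$ is $\Sigma$-linear.
\end{proof}

The bundles in the next proof are analogues of instanton bundles.

\begin{proposition}\label{instanton}
If $\omega_X\cong\cO_X(e)$ with $e$ even, then $(X,\cO_X(2))$ is strictly wild.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(2), $\cM^\vee$ is simple and $2$-ACM. We define a vector space $B$ and an element $\varphi\in\bigwedge^2V\otimes\End(B)$, omitting the coefficients that equal the identity. For $n$ odd, let $B=Z$ and
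\[
\varphi=(x_0\wedge x_1+x_2\wedge x_3+\dots+x_{n-1}\wedge x_n)+x_0\wedge x_2\otimes\xi+x_0\wedge x_3\otimes\eta .
\]
For $n$ even, let $B=Z\oplus Z$ and, with $a,b$ as in Lemma \ref{double},
\[
\varphi=x_0\wedge x_1+x_0\wedge x_2\otimes a+x_1\wedge x_2\otimes b+(x_3\wedge x_4+\dots+x_{n-1}\wedge x_n).
\]
We view $\varphi$ as a morphism $\cM^\vee\otimes B\to\cO_X(1)\otimes B$. On the sections coming from $V^*$ it induces the contraction $V^*\otimes B\to V\otimes B$. Up to sign, the matrix of this contraction is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and one block
\[
\begin{pmatrix}0&1&\xi&\eta\\-1&0&0&0\\-\xi&0&0&1\\-\eta&0&-1&0\end{pmatrix}
\quad(n\text{ odd}),\qquad
\begin{pmatrix}0&1&a\\-1&0&b\\-a&-b&0\end{pmatrix}\quad(n\text{ even}).
\]
A vector $(z_0,\dots,z_3)$ in the kernel of the first block has $z_0=0$, then $z_2=z_3=0$, then $z_1=0$. A vector in the kernel of the second has $z_1=-az_2$, $z_0=bz_2$ and $(ab-ba)z_2=0$, so it is zero. Hence the contraction is bijective.

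It follows that $\Hl^0(\varphi(t))$ is onto for $t\ge0$. For $t\le-2$ its target is zero. So $\varphi$ is surjective and $\Phi(Z)=\ker\varphi$ is $2$-ACM.

By Lemmas \ref{basic}(3) and \ref{kernel}(2), the morphisms $\Phi(Z)\to\Phi(Z')$ are the pairs of linear maps $\alpha,\beta:B\to B'$ with $\beta\varphi=\varphi'\alpha$. This equation says that $\alpha=\beta$ and that this map commutes with $\xi,\eta$ for $n$ odd, or with $a,b$ for $n$ even. In both cases $\Phi$ is fully faithful.
\end{proof}

We now bring in $\omega_X$ as a second ACM sheaf of rank one. The space $\Hom(\omega_X,\cO_X(j))$ is zero for $j\ll0$ and nonzero for $j\gg0$. So there is a twist $\cQ$ of $\omega_X$ such that
\begin{equation}\label{Q}
\Hom(\cQ,\cO_X)=0,\qquad W:=\Hom(\cQ,\cO_X(1))\ne0 .
\end{equation}
Nonzero maps between torsion-free sheaves of rank one are injective, and $\Hl^0(\cO_X)=K$. Therefore, for every twist $\cG$ of $\omega_X$,
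\begin{equation}\label{trivial}
\Hl^0(\cG)\ne0\ \text{ and }\ \Hom(\cG,\cO_X)\ne0\quad\Longrightarrow\quad\cG\cong\cO_X .
\end{equation}

\begin{proposition}\label{large}
If $\dim W\ge3$, then $(X,\cO_X(2))$ is strictly wild.
\end{proposition}

\begin{proof}
Put $U=\Hl^0(\cQ)$, which may be zero. Fix a smooth point of $X$, local parameters there, and local generators of $\cQ$ and $\cO_X(1)$. This embeds $U$, $V$ and $W$ in a power series ring. Let $\nu(f)$ be the lexicographically least exponent of a nonzero series $f$, so that $\nu(fg)=\nu(f)+\nu(g)$. In a finite dimensional space of series, any choice of one element for each value taken by $\nu$ is a basis.

Choose $w_0,w_1,w_2\in W$ with $\nu(w_0)<\nu(w_1)<\nu(w_2)$, and a basis $(u_j)$ of $U$ with distinct values. The products $w_0u_j\in V$ have distinct values. Complete them to a basis of $V$ with distinct values, and let $C$ be the span of the added vectors. Define
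\[
\varphi:(C\otimes\cO_X\oplus\cQ)\otimes Z\arr\cO_X(1)\otimes Z
\]
to be evaluation on the first summand and $w_0\otimes1+w_1\otimes\xi+w_2\otimes\eta$ on the second.

For $i=1,2$, the product $w_iu_j$ is a combination of basis vectors of $V$ of value greater than $\nu(w_0u_j)$. Thus $\Hl^0(\varphi):(C\oplus U)\otimes Z\to V\otimes Z$ is block triangular with identities on the diagonal, and so it is bijective. As in the previous proof, $\varphi$ is surjective and $\Phi(Z)=\ker\varphi$ is $2$-ACM.

Since $\dim W\ge3$, we have $\cQ(-1)\not\cong\cO_X$, and \eqref{trivial} gives $\Hl^0(\cQ(-1))=0$. So Lemma \ref{kernel}(2) applies. Let $\beta\varphi=\varphi'\alpha$, where $\beta:Z\to Z'$ is linear. By \eqref{Q}, $\alpha$ maps $\cQ\otimes Z$ into $\cQ\otimes Z'$, and there it equals $1\otimes\gamma$ for a linear map $\gamma$. The coefficients of $w_0,w_1,w_2$ show that $\gamma=\beta$ and that $\beta$ is $\Sigma$-linear. On $C\otimes\cO_X\otimes Z$, the map $\alpha$ is determined by $\beta$ because $\Hl^0(\varphi')$ is injective. Hence $\alpha=1\otimes\beta$, and $\Phi$ is fully faithful.
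\end{proof}

When $W$ is small, tensoring with $\cM^\vee$ supplies the missing parameters.

\begin{proposition}\label{small}
Assume $\dim W\le2$. Let $\cP$ be the one of $\cQ$ and $\cQ(-1)$ that is an even twist of $\omega_X$. If $\Hl^0(\cP)=0$, then $(X,\cO_X(2))$ is strictly wild.
\end{proposition}

\begin{proof}
We apply Lemma \ref{extension} to $\cA=\cM$ and $\cB=\cM^\vee\otimes\cP$, which are simple and $2$-ACM. By Lemma \ref{basic}(3) we have $\Hl^0(\cB)=\Hl^1(\cB(-1))=0$, so \eqref{euler} gives $\Hom(\cM,\cB)=0$. It remains to show that
\[
\Hom(\cB,\cM)=0\quad\text{and}\quad\dim\Ext^1(\cB,\cM)\ge3 .
\]

\emph{Case 1: $\cP=\cQ$.} The sheaf $\cB$ is a quotient of $V^*\otimes\cQ$, and $\cM\subset V\otimes\cO_X$. So $\Hom(\cB,\cM)=0$ by \eqref{Q}.

Let $\delta:\Hom(-,\cO_X(1))\to\Ext^1(-,\cM)$ be the connecting map of \eqref{euler}. By \eqref{Q} it is injective on $\Hom(V^*\otimes\cQ,\cO_X(1))=V\otimes W$. Take $\psi=\sum v_i\otimes w_i$ in this space. Its restriction to the subsheaf $\cQ(-1)$ of \eqref{dualeuler} is $\sum v_iw_i$. This restriction lifts to $V\otimes\cO_X$, because each $w_i$ is also a map $\cQ(-1)\to\cO_X$. So $\delta(\psi)$ restricts to zero on $\cQ(-1)$, and therefore comes from $\Ext^1(\cB,\cM)$. We get $\dim\Ext^1(\cB,\cM)\ge(n+1)\dim W\ge4$.

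\emph{Case 2: $\cP=\cQ(-1)$.} Now $W=\Hom(\cP,\cO_X)$. By \eqref{dualeuler},
\[
S_j:=\Hom(\cB,\cO_X(j))=\ker\bigl(V\otimes\Hom(\cP,\cO_X(j))\to\Hom(\cP,\cO_X(j+1))\bigr).
\]
Define $m_1,m_2:V\otimes V\otimes W\to V\otimes\Hom(\cP,\cO_X(1))$ by
\[
m_1(u\otimes v\otimes w)=v\otimes uw,\qquad m_2(u\otimes v\otimes w)=u\otimes vw .
\]
Then $V\otimes S_0=\ker m_2$, and \eqref{euler} gives an exact sequence
\begin{equation}\label{S}
0\arr\Hom(\cB,\cM)\arr V\otimes S_0\stackrel{m_1}{\arr}S_1\arr\Ext^1(\cB,\cM).
\end{equation}

We claim that $\ker m_1\cap\ker m_2=0$. If $\dim W=1$, then already $S_0=0$. If $W=\langle w_0,w_1\rangle$ has dimension two, then $f=w_1/w_0$ is a nonconstant rational function. Let $\tau_0\otimes w_0+\tau_1\otimes w_1$ lie in both kernels, and view $\tau_0,\tau_1\in V\otimes V$ as bilinear forms. For general points $p,q$ of the affine cone over $X$ we have
\[
\tau_0(p,q)+f(p)\tau_1(p,q)=0=\tau_0(p,q)+f(q)\tau_1(p,q),\qquad f(p)\ne f(q).
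\]
So $\tau_0(p,q)=\tau_1(p,q)=0$. Since $X$ spans $\PP^n$, we get $\tau_0=\tau_1=0$. This proves the claim, and with it $\Hom(\cB,\cM)=0$.

On $\bigwedge^2V\otimes W$ we have $m_1=-m_2$. By the claim, $m_2$ is injective on this space, and it maps it into $S_1$. Hence \eqref{S} gives
\[
\dim\Ext^1(\cB,\cM)\ge\binom{n+1}{2}\dim W-(n+1)\dim S_0 .
\]
If $\dim W=1$, the right hand side is at least $6$. If $\dim W=2$, it equals $(n+1)(n-\dim S_0)$, so it suffices to prove $\dim S_0<n$.

Put $V_k=\{v\in V: fv,\dots,f^kv\in V\}$. Then $S_0\cong V_1$ and $V_k=\{v\in V_1:fv\in V_{k-1}\}$. Suppose that $V_1$ has codimension at most one in $V$. By induction $V_k$ has codimension at most $k$, so there is a nonzero $v\in V_n$. As $f$ is transcendental over $K$, the elements $v,fv,\dots,f^nv$ form a basis of $V$. The function field of $X$ is then $K(f)$, contrary to $d\ge3$.
\end{proof}

The last construction does not need $X$ to be ACM. Recall from \cite[Proposition 2.1]{ESW} that a nonzero sheaf $\cU$ on $X$ is \emph{Ulrich} if $\pi_*\cU$ is a trivial bundle for a finite linear projection $\pi:X\to\PP^d$. The device of tensoring $\cU$ with bundles pulled back from $\PP^d$ comes from \cite{ESW}. A relative version is used for strict wildness in \cite[\S10]{MM}.

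\begin{proposition}\label{ulrich}
Let $X\subset\PP^n$ be any variety of dimension $d\ge3$ that carries an Ulrich sheaf. Then $(X,\cO_X(s))$ is strictly wild for all $s\ge2$.
\end{proposition}

\begin{proof}
Choose $\cU$ with $\pi_*\cU\cong\cO_{\PP^d}^m$ and $m>0$ minimal. For $\lambda\in\End(\cU)$, the matrix $\pi_*\lambda$ is constant. If $c$ is one of its eigenvalues, then $\ker(\lambda-c)$ is Ulrich, so $\lambda=c$ by minimality. Thus $\cU$ is simple.

Let $\Phi$ be the functor for $(\PP^d,\cO_{\PP^d}(s))$ given by Proposition \ref{steiner} or \ref{evenequations}. Its values are vector bundles, so $\Psi(Z)=\cU\otimes\pi^*\Phi(Z)$ is exact in $Z$. Since $\pi_*\Psi(Z)=K^m\otimes\Phi(Z)$, the sheaf $\Psi(Z)$ is $s$-ACM.

Let $(f_k)$ be a basis of $\Hom(\Phi(Z),\Phi(Z'))$. A nonzero element of this space is $\Phi(h)$ with $h\ne0$. By exactness, it is a surjection onto a nonzero bundle followed by the inclusion of a subbundle, so it vanishes nowhere. Hence the $f_k$ are linearly independent at every point.

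Under $\pi_*$, a morphism $\Psi(Z)\to\Psi(Z')$ is the same as an element $\sum\alpha_k\otimes f_k$, with $\alpha_k\in\End(K^m)$, that commutes with $\pi_*\cO_X$. If $\rho$ is the matrix by which a local section of $\pi_*\cO_X$ acts on $\cO_{\PP^d}^m$, the condition reads $\sum(\alpha_k\rho-\rho\alpha_k)\otimes f_k=0$. So each $\alpha_k$ commutes with every $\rho$, that is, $\alpha_k\in\End(\cU)=K$. Therefore $\Psi$ is fully faithful.
\end{proof}

Together these constructions give our answer to Problem \ref{problem}(a).

\begin{theorem}\label{mainACM}
Let $X\subset\PP^n$ be an ACM variety of dimension $d\ge2$, with arbitrary singularities and in any characteristic. Then $(X,\cO_X(s))$ is strictly wild for all $s\ge3$. If $d\ge3$, then $(X,\cO_X(2))$ is strictly wild as soon as one of the following holds:
\begin{itemize}
\item[(a)] there is no even $t$ with $\Hl^0(\omega_X(t))\ne0$ and $1\le\dim\Hom(\omega_X(t),\cO_X(1))\le2$;
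\item[(b)] $I_X$ is generated by forms of even degree;
\item[(c)] $X$ carries an Ulrich sheaf.
\end{itemize}
\end{theorem}

\begin{proof}
The case $s\ge3$ is Proposition \ref{steiner}. Cases (b) and (c) are Propositions \ref{evenequations} and \ref{ulrich}.

Assume (a), and let $\cQ=\omega_X(t)$ and $W$ be as in \eqref{Q}. By Proposition \ref{large} we may suppose $\dim W\le2$. If $t$ is even, then (a) forces $\Hl^0(\cQ)=0$, and Proposition \ref{small} applies. If $t$ is odd, then $\cP=\cQ(-1)$ is an even twist of $\omega_X$ with $\Hom(\cP,\cO_X)\ne0$. By \eqref{trivial}, either $\Hl^0(\cP)=0$ and Proposition \ref{small} applies, or $\cP\cong\cO_X$ and Proposition \ref{instanton} applies.
\end{proof}

\begin{remark}
Condition (a) puts no bound on the dimension of $X$ or on the degrees of its equations. If $X$ is smooth with hyperplane class $H$, it can fail only when some hyperplane section has the form $A+B$, with $A,B\ge0$, $A\sim K_X+tH$ for an even $t$, and $\dim|B|\le1$. If $\omega_X\cong\cO_X(e)$, it holds exactly when $e$ is even, for instance for all ACM Calabi-Yau varieties. Condition (c) holds for all complete intersections \cite{HUB}.
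\end{remark}

\section{The representation type of a smooth variety}

In this section $K$ has characteristic zero and $X\subset\PP^n$ is smooth of dimension $d\ge2$, not necessarily ACM. We write $\reg X$ for the Castelnuovo-Mumford regularity of the ideal sheaf $\cI_X$. The following lemma is a standard Koszul cohomology argument (cf.\ \cite{Gr,EL}). We include it because $V$ need not be a complete linear system.

\begin{lemma}\label{green}
Assume $n>d$ and let $\cN$ be a nef line bundle. Then
\[
V\otimes\Hl^0(\omega_X(j)\otimes\cN)\arr\Hl^0(\omega_X(j+1)\otimes\cN)
\]
is onto for all $j\ge d$.
\end{lemma}

\begin{proof}
Put $\cG=\omega_X\otimes\cN$. Kodaira vanishing gives $\Hl^i(\cG(j))=0$ for $i,j>0$. So $\cG(d+1)$ is $0$-regular, which settles the case $j\ge d+1$.

For $j=d$ it suffices to show that $\Hl^1(\cM\otimes\cG(d))=0$. Tensor the exact sequences
\[
\textstyle 0\arr\bigwedge^{p+1}\cM\arr\bigwedge^{p+1}V\otimes\cO_X\arr(\bigwedge^p\cM)(1)\arr0
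\]
with $\cG(d-p)$, for $1\le p\le d-1$. We obtain injections
\[
\textstyle\Hl^1(\cM\otimes\cG(d))\hookrightarrow\Hl^2(\bigwedge^2\cM\otimes\cG(d-1))\hookrightarrow\dots\hookrightarrow\Hl^d(\bigwedge^d\cM\otimes\cG(1)).
\]
As $\cM$ has rank $n$ and determinant $\cO_X(-1)$, the last group is dual to $\Hl^0(\bigwedge^{n-d}\cM\otimes\cN^{-1})$. This is contained in $\bigwedge^{n-d-1}V\otimes\Hl^0(\cM\otimes\cN^{-1})$. If $\cN$ is trivial, we conclude from $\Hl^0(\cM)=0$. Otherwise $\Hl^0(\cN^{-1})=0$ because $\cN$ is nef, and we conclude from $\cM\subset V\otimes\cO_X$.
\end{proof}

We can now answer Problem \ref{problem}(b).

\begin{theorem}\label{mainsmooth}
Let $X\subset\PP^n$ be a smooth variety of dimension $d\ge2$ in characteristic zero.
\begin{itemize}
\item[(1)] Let $\cN$ be nef and $\cL=\omega_X(d+3)\otimes\cN$. Then $\cL$ is very ample, and $(X,\cL)$ is strictly wild unless $(X,\cL)\cong(\PP^2,\cO_{\PP^2}(2))$.
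\item[(2)] Let $s\ge3$. Assume that $\Hl^1(\cI_X(j))=0$ for $j\ge s-1$, and that $\Hl^i(\cO_X(j))=0$ for $0<i<d$ and $j\ge s-2$. Then $(X,\cO_X(s))$ is strictly wild. In particular this holds for all $s\ge\max\{3,\reg X\}$.
\end{itemize}
\end{theorem}

\begin{proof}
We check conditions (i) and (ii) of Proposition \ref{steiner}. For any ample $\cL$ and $t\le0$, the line bundles $\cL^t(-1)$ and $\cL^t(-2)$ have ample duals. By Kodaira vanishing they have no cohomology in degrees less than $d$, so both conditions hold. Only $t\ge1$ has to be considered.

(1) The line bundle $\cL(-2)=\omega_X(d+1)\otimes\cN$ is $0$-regular, hence globally generated. So $\cL$ is very ample. If $n=d$, then $X=\PP^d$ and $\cL=\cO_{\PP^d}(s)$ with $s\ge2$, and we conclude by Propositions \ref{steiner} and \ref{evenequations}.

Let $n>d$ and $t\ge1$. Then $\cL^t(-3)=\omega_X(d)\otimes\cN'$, where $\cN'=\cN\otimes\cL^{t-1}$ is nef. Condition (i) is Kodaira vanishing. Condition (ii) follows from Lemma \ref{green} with $j=d$ and $j=d+1$.

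(2) For $t\ge1$, condition (i) is part of the hypothesis. Moreover $R_{st-1}=R_2R_{st-3}$ maps onto $\Hl^0(\cO_X(st-1))$, which gives (ii). Finally, $\Hl^i(\cI_X(j))=0$ for $i>0$ and $j\ge\reg X-i$, and $\Hl^i(\cO_X(j))\subset\Hl^{i+1}(\cI_X(j))$ for $0<i<d$. So the hypothesis holds when $s\ge\reg X$.
\end{proof}

By (2), the bound $s\ge3$ of \cite{MR} remains valid for many varieties that are not ACM. Examples are the projectively normal abelian varieties and hyperk\"ahler manifolds. Mir\'o-Roig also asks for the least $N_X$ such that $X$ has a wild embedding in $\PP^{N_X}$, and obtains $N_X\le\binom{n+3}{3}-1$ for smooth ACM $X\subset\PP^n$. If the embedding is not required to be ACM, there is a bound that depends only on $d$.

\begin{corollary}
Let $X\subset\PP^n$ be a smooth variety of dimension $d\ge2$.
\begin{itemize}
\item[(1)] Unless $X$ is a plane, $(X,\cO_X(s))$ is strictly wild for every $s>\deg X$.
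\item[(2)] $X$ admits a strictly wild embedding in $\PP^{2d+1}$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) By a theorem of Mumford, the double point class $\omega_X^{-1}(\deg X-d-2)$ is globally generated (see \cite{BM}). So $\omega_X^{-1}(s-d-3)$ is nef for $s>\deg X$, and Theorem \ref{mainsmooth}(1) applies.

(2) Embed $X$ by a strictly wild very ample line bundle and, if necessary, project it isomorphically into $\PP^{2d+1}$. This does not change the polarization.
\end{proof}

\begin{remark}
In Theorem \ref{mainsmooth}(1) the exception is necessary, since the Veronese surface has finite type \cite{EH}. One cannot replace $d+3$ by $d+2$ for any $d$, since $\omega_{\PP^d}(d+2)=\cO_{\PP^d}(1)$.

The dependence on $\omega_X$ also has the right order of growth. For $m\ge3$, Anghel \cite{An1} considers a smooth complex surface $Y_m$ with divisors $A,E$ such that $H=4A-E$ is very ample, $3A-E$ is nef, and
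\[
K_{Y_m}=(9m-12)A-(2m-3)E,\quad H^2=7m^9,\quad K_{Y_m}^2-8\chi(\cO_{Y_m})=(3m^2-11)m^9
\]
(see \cite[\S4]{An3}). The divisor $(3m-3)H-K_{Y_m}=m(3A-E)$ is nef, so $sH$ is strictly wild for $s\ge3m+2$. On the other hand, a smooth surface with a nonzero ACM bundle for a very ample divisor $D$ satisfies $D^2\ge K^2-8\chi(\cO)$ \cite[Theorem 1.1]{An2}. So $sH$ admits no nonzero ACM bundle when $7s^2<3m^2-11$. Both bounds on $s$ grow linearly with $m$.
\end{remark}

\begin{finalremark}
We have not settled Problem \ref{problem}(a) in full. A counterexample would have to violate all three conditions (a), (b), (c) of Theorem \ref{mainACM}. The basic case left open is that of an ACM variety with $\omega_X\cong\cO_X(e)$ for an odd $e$, with a minimal equation of odd degree, and without Ulrich sheaves. We also make no claim about strict wildness for $s=1$, where \cite{FP} gives wildness outside their list of exceptions.
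\end{finalremark}

\begin{thebibliography}{HUB}

\bibitem[An1]{An1} C. Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem[An2]{An2} C. Anghel, \emph{Polarized varieties without arithmetically Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem[An3]{An3} C. Anghel, \emph{The recent counterexamples to the Eisenbud--Schreyer--Weyman Ulrich problem (2003) and to Hochster's small Cohen--Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension}, arXiv:2610.30027.

\bibitem[BHP]{BHP} E. Ballico, S. Huh and J. Pons-Llopis, \emph{aCM vector bundles on projective surfaces of nonnegative Kodaira dimension}, arXiv:1807.08918.

\bibitem[BM]{BM} D. Bayer and D. Mumford, \emph{What can be computed in algebraic geometry?}, in: Computational algebraic geometry and commutative algebra (Cortona, 1991), Cambridge Univ. Press, 1993, 1--48.

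\bibitem[DG]{DG} Y. Drozd and G.-M. Greuel, \emph{Tame and wild projective curves and classification of vector bundles}, J. Algebra \textbf{246} (2001), 1--54.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. \textbf{111} (1993), 51--67.

\bibitem[EH]{EH} D. Eisenbud and J. Herzog, \emph{The classification of homogeneous Cohen-Macaulay rings of finite representation type}, Math. Ann. \textbf{280} (1988), 347--352.

\bibitem[ESW]{ESW} D. Eisenbud and F.-O. Schreyer, with an appendix by J. Weyman, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[Fa]{Fa} D. Faenzi, \emph{Yet again on two examples by Iyama and Yoshino}, arXiv:1409.3442.

\bibitem[FP]{FP} D. Faenzi and J. Pons-Llopis, \emph{The Cohen-Macaulay representation type of projective arithmetically Cohen-Macaulay varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Art. 8.

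\bibitem[Gr]{Gr} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem[HUB]{HUB} J. Herzog, B. Ulrich and J. Backelin, \emph{Linear maximal Cohen-Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

\bibitem[MR]{MR} R. M. Mir\'o-Roig, \emph{On the representation type of a projective variety}, Proc. Amer. Math. Soc. \textbf{143} (2015), 61--68; arXiv:1303.2068.

\bibitem[MB]{MB} S. Mondal and P. Barik, \emph{Existence of ACM bundles on polarized abelian varieties}, arXiv:2606.04741.

\bibitem[MM]{MM} S. Mondal and A. Mukherjee, \emph{On relative Ulrich bundles and generalized Clifford algebras}, arXiv:2604.01611.

\bibitem[SS]{SS} D. Simson and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol. 3}, Cambridge Univ. Press, 2007.

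\end{thebibliography}

\end{document}
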